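\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{xmpl}{Example}
\newtheorem{cnstr}{Construction}

\begin{document}

\title{\textbf{Near-Optimal Rebuilding of Multiple Erasures in MDS Codes\\ with Almost the Minimum Number of Rows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To rebuild $e\le k$ erased nodes of an MDS array code with $k$ systematic nodes and $r$ parity nodes, one must read at least a fraction $e/r$ of the surviving data. Zigzag codes meet this bound for every number of systematic erasures, but they have $r^{k-1}$ rows. Codes that come within a factor $1+\varepsilon$ of the bound are known with about $r^{1/\varepsilon}$ rows for a single erasure, and with a number of rows exponential in $r$ for all $e$.

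We determine, up to a squared logarithm, how many rows near-optimal rebuilding requires. Fix any rate and any $\varepsilon>0$. (i) There are MDS codes with $O(r\log^2 r)$ rows in which every set of $e\le r$ nodes is rebuilt by reading at most a fraction $(1+\varepsilon)e/r$ of the surviving data. At least $\Omega(r)$ rows are necessary. (ii) If this is required only for $e\ge e_0$, the minimum number of rows is $r/e_0$, up to a factor $O(\log^2(2r/e_0))$. In particular, it is bounded independently of the code length when $e_0$ is proportional to $r$. (iii) With one more logarithmic factor, the bound on the amount read holds at every surviving node separately. The codes are exactly MDS. The proof is probabilistic and uses a large field, and binary codes are obtained at the cost of a further factor $O(r)$ in the number of rows.
\end{abstract}

\section{Introduction}

An $(n,k)$ MDS (maximum distance separable) array code stores a file in an array with $p$ rows and $n$ columns, in such a way that any $k$ columns determine the file. Each column is kept on its own storage node, and the code survives the erasure of any $r=n-k$ nodes. When only $e<r$ nodes are erased, the cost of the recovery is measured by the \emph{rebuilding ratio}: the fraction of the surviving entries that has to be read. The number of rows $p$, also called the sub-packetization, is the number of pieces into which every node must be cut.

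For $e\le k$ the rebuilding ratio is at least $e/r$ \cite{Dimakis,Cadambe,WTB}. Wang, Tamo and Bruck \cite{WTB} proved that the zigzag codes of \cite{Zigzag} attain this value for every set of systematic erasures. These codes have $p=r^{k-1}$ rows. The first open problem in \cite{WTB} concerns this growth: how many nodes can a code with efficient rebuilding have, given its number of rows?

For exactly optimal rebuilding the answer is discouraging. A linear code with ratio $1/r$ for single erasures needs $p\ge r^{(k-1)/r}$ \cite{Access}, and codes with $r^{\lceil n/r\rceil}$ rows are known \cite{SAK,YeBargAccess}. If the surviving nodes may send linear combinations of their entries, then $r^{\lceil n/(r+1)\rceil}$ rows suffice \cite{LWHY}, and $\exp(\Omega(k/r))$ rows are still necessary \cite{AG}. The codes of \cite{YeBarg,Zhang}, which are optimal for all nodes and all $e$ at once, have at least $r^n$ rows.

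These bounds have led to the study of codes that miss the optimum by a factor $1+\varepsilon$. Rawat, Tamo, Guruswami and Efremenko \cite{RTGE} obtained the ratio $(1+1/\tau)/r$ for a single erasure with $r^\tau$ rows. They also introduced $\varepsilon$-MSR codes, in which the guarantee holds at every surviving node. Ramkumar, Raviv and Tamo \cite{RRT} constructed such codes for any number of erasures and any set of helper nodes. For constant $r$ their codes have $O(\log n)$ rows, but the hidden constant is at least exponential in $r$. In the other direction, the factor $1+\varepsilon$ is easily seen to require about $r/e$ rows at any fixed rate (see \cite{RTGE} for $e=1$). The general trade-off between bandwidth, rows and field size is Open Problem 9 of the survey \cite{Survey}, and lower bounds for a fixed field were given recently in \cite{ZLH}.

For example, take rate $9/10$ and let $r$ grow. Optimal rebuilding of one erasure needs about $r^9$ rows. Allowing ten percent more reading does not help the construction of \cite{RTGE}, and for all $e$ the constructions above need exponentially many rows. Yet the lower bound for this relaxed problem is only linear in $r$. Our main result is that the lower bound is essentially the truth. For a constant $A$, write
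$$F_A(C)=\exp\big(A\,(\ln\ln 16C)^2\big).$$
We use this with $C=n/r$. It is a constant when the rate is fixed, and it grows more slowly than any power of $C$.

\begin{thm}\label{thm:main}
For every $0<\varepsilon\le 1$ there is a constant $A$ with the following property. Let $1\le e_0\le r<n$, and let $\mathbb F$ be a finite field with at least $(3n/r)^r$ elements. There is a linear systematic $(n,n-r)$ MDS array code over $\mathbb F$ with
$$p\ \le\ \frac{r}{e_0}\,\ln^2\Big(\frac{16r}{e_0}\Big)\,F_A(n/r)$$
rows, in which every set of $e$ nodes, $e_0\le e\le r$, can be rebuilt with ratio at most $(1+\varepsilon)e/r$.
\end{thm}

\begin{thm}\label{thm:balanced}
For every $0<\varepsilon\le 1$ there is a constant $A$ with the following property. For $1\le r<n$ and $\mathbb F$ as above, there is a linear systematic $(n,n-r)$ MDS array code over $\mathbb F$ with
$$p\ \le\ r\,\ln n\,\ln^2(16r)\,F_A(n/r)$$
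rows, in which every set of $e\le r$ nodes can be rebuilt by reading at most $(1+\varepsilon)ep/r$ entries from each surviving node.
\end{thm}

In both theorems the erased nodes may be systematic or parity nodes, and the surviving nodes perform no computation.

The construction cuts the nodes into small cells, groups the cells into random blocks, and protects each block by a copy of a much smaller code. A set of erased nodes meets most blocks in nearly the right proportion, so most lost cells are rebuilt inside their blocks at nearly optimal cost. Two kinds of exceptional blocks remain. A block with too many erasures cannot be rebuilt locally, and we recover its cells from a sparse layer of auxiliary checks. A block with too few erasures wastes some of its checks, which would destroy the MDS property. We correct this by letting all checks involve a small \emph{reserve} of entries in every node. The reserve is small enough to be read in every rebuilding, and large enough to make use of all the wasted checks. For this balance the small code needs only about $\log(r/e_0)$ parities. Applying the step three times therefore makes even an exponential construction affordable at the bottom.

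Several ingredients are borrowed. Obtaining solvable equations from Hall's theorem and generic coefficients, and the rows read in our bottom code, follow \cite{WTB}. Letting several nodes share a coordinate of the row index appears in \cite{Zigzag,RTGE,RRT}. Short regenerating codes were combined with global checks in \cite{Kamath,RKSV}. Spreading short blocks over the nodes is the idea behind layered codes \cite{Layered} and the construction of Alon, Edmonds and Luby \cite{AEL}, and the auxiliary checks form an expander as in \cite{SS}.

Our contributions are the following.
\begin{itemize}
\item At every fixed rate, we determine the minimum number of rows for $(1+\varepsilon)$-optimal rebuilding of $e_0$ or more erasures, up to a factor $O(\log^2(2r/e_0))$. The exponent of $r$ is $1$, whatever the rate and $\varepsilon$.
\item We show that a constant number of rows suffices for near-optimal rebuilding of $\Omega(r)$ erasures, at any fixed rate and for any code length.
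\item We give $\varepsilon$-MSR codes for all numbers of erasures at once, with all surviving nodes as helpers, whose number of rows is nearly linear in $r$.
\end{itemize}

Section \ref{sec:setting} states the lower bounds, reduces the problem to one about matchings, and gives the bottom code. Section \ref{sec:lift} builds a code with many parities from a code with few. Section \ref{sec:iterate} iterates this step and proves the two theorems. Section \ref{sec:summary} lists what remains open.

\section{Problem Settings and Check Patterns}\label{sec:setting}

Notation: $[n]=\{1,\dots,n\}$. The letter $e$ always denotes a number of erasures, and the exponential function is written $\exp$. We often use $\binom{n}{j}\le\sum_{i\le j}\binom ni\le(3n/j)^j$ for $1\le j\le n$.

\subsection{Problem Settings and Lower Bounds}

An entry of the array is called an \emph{element}, and it lies in a finite field $\mathbb F$. In an $(n,k)$ MDS array code with $p$ rows, any $k$ nodes take every value in $\mathbb F^{kp}$ exactly once. To \emph{rebuild} a set $E$ of $e$ nodes is to compute its content from a set of elements in the other nodes, where this set depends only on $E$. If $M$ elements are read, the rebuilding ratio is $M/((n-e)p)$. We bound this ratio for every set $E$, and not only on average.

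The following bounds are standard.

\begin{prop}\label{prop:lower}
Suppose that $e\ge1$ nodes of an MDS array code are rebuilt by reading $M$ elements.\\
(i) If $e\le k$, the rebuilding ratio is at least $e/r$.\\
(ii) If the ratio is at most $(1+\varepsilon)e/r$, then $\displaystyle p\ge \frac{k}{(1+\varepsilon)n}\cdot\frac re$.
\end{prop}

\begin{IEEEproof}
(i) Fix the content of $k-e$ surviving nodes. The erased nodes can still take $|\mathbb F|^{ep}$ values, so at least $ep$ elements are read from the other $r$ surviving nodes. Averaging over the choice of these $r$ nodes gives $Mr/(n-e)\ge ep$.

(ii) Fewer than $k$ nodes do not determine any other node. Hence $k\le M\le(1+\varepsilon)enp/r$.
\end{IEEEproof}

For $e>k$ the problem is trivial, since the erased nodes determine the file and reading $k$ nodes is optimal.

\subsection{From Patterns to Codes}

We only design the positions of the nonzero entries of a parity-check matrix.

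\begin{defn}\label{def:pattern}
An \emph{$(n,r,p)$-pattern} is a bipartite graph between $rp$ \emph{checks} and $np$ elements, where the elements are divided into $n$ nodes of size $p$. For $E\subseteq[n]$, an \emph{$E$-matching} is a matching whose elements are exactly those of the nodes in $E$. Its \emph{cost} is the number of elements outside these nodes that are adjacent to a matched check.

The pattern is \emph{$(\gamma,e_0)$-good} if every set $E$ of size $e$, $e_0\le e\le r$, has an $E$-matching of cost at most $\gamma\, e(n-e)p/r$. It is \emph{$(\gamma,e_0)$-balanced} if these matchings can be chosen so that each node outside $E$ contributes at most $\gamma\, ep/r$ to the cost.
\end{defn}

If $|E|=r$, an $E$-matching covers all the checks.

\begin{lem}\label{lem:code}
Suppose that a $(\gamma,e_0)$-good $(n,r,p)$-pattern exists and that $|\mathbb F|\ge(3n/r)^r$. Then there is a linear systematic $(n,n-r)$ MDS array code over $\mathbb F$ with $p$ rows in which every set of $e$ nodes, $e_0\le e\le r$, is rebuilt with ratio at most $\gamma e/r$. If the pattern is $(\gamma,e_0)$-balanced, at most $\gamma ep/r$ elements are read from each surviving node.
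\end{lem}

\begin{IEEEproof}
Let $H$ be the $rp\times np$ matrix with a separate indeterminate for each edge of the pattern and zeros elsewhere. For each $E$ with $e_0\le|E|\le r$, fix a matching as in Definition \ref{def:pattern}. Let $H_E$ be the square submatrix formed by the matched checks and the elements of $E$. The matching contributes a monomial with coefficient $\pm1$ to $\det H_E$. So $\det H_E$ is a nonzero polynomial, of degree at most one in each variable.

The product of all these determinants has degree at most $\sum_{e=1}^r\binom ne<|\mathbb F|$ in each variable. It is therefore nonzero at some point over $\mathbb F$ \cite{Alon}. Substitute this point and use $H$ as a parity-check matrix.

For $|E|=r$ the matrix $H_E$ contains all rows of $H$ and is invertible. Thus the code is MDS, and it is systematic on any $k$ nodes. For general $E$, the matched checks form an invertible linear system in the erased elements. Its right-hand side involves only the surviving elements adjacent to these checks.
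\end{IEEEproof}

\subsection{A Pattern of Zigzag Type}

We start from a pattern whose number of rows is large in terms of $r$ but does not depend on $n$.

\begin{cnstr}\label{cn:base}
Let $1\le r<n$ and $t\ge1$. Divide the nodes into $t$ classes of size at most $\lceil n/t\rceil$, and let $c(j)\in[t]$ be the class of node $j$. Index the $p=r^t$ elements of a node by $\mathbb Z_r^t$, and the checks by pairs $(z,i)\in\mathbb Z_r^t\times[r]$. Join the check $(z,i)$ to element $y$ of node $j$ when $y$ and $z$ agree in all coordinates other than $c(j)$.
\end{cnstr}

\begin{lem}\label{lem:base}
The pattern of Construction \ref{cn:base} is $(1+(r-1)/t,\,1)$-good.
\end{lem}

\begin{IEEEproof}
Let $|E|=e\in[r]$, let $T$ be the set of classes that meet $E$, and put
$$S=\Big\{z\in\mathbb Z_r^t:\ \sum_{c\in T}z_c\in\{0,1,\dots,e-1\}\Big\}.$$
Then $|S|=ep/r$. Consider the $ep$ checks $(z,i)$ with $z\in S$. Each has $er$ neighbors among the $ep$ erased elements. A line in a direction $c\in T$ contains exactly $e$ points of $S$, so each erased element has $er$ neighbors among these checks. A regular bipartite graph has a perfect matching, and this is our $E$-matching.

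The set $S$ is a union of lines in each direction $c\notin T$. Hence a node whose class is not in $T$ contributes $ep/r$ to the cost. At most $e(\lceil n/t\rceil-1)\le e(n-1)/t$ other nodes survive, and each contributes at most $p$. The cost is at most
$$\frac{e(n-e)p}{r}+\frac{e(n-1)}{t}\Big(1-\frac er\Big)p=\frac{e(n-e)p}{r}\Big(1+\frac{(n-1)(r-e)}{t(n-e)}\Big).$$
Finally, $(n-1)(r-e)\le(r-1)(n-e)$.
\end{IEEEproof}

\begin{xmpl}
Let $n=6$ and $r=t=3$, with classes $\{1,4\}$, $\{2,5\}$, $\{3,6\}$. If nodes $1$ and $2$ are erased, then $S$ consists of the $18$ rows with $z_1+z_2\in\{0,1\}$. Nodes $3$ and $6$ supply these rows, and nodes $4$ and $5$ supply all $27$ rows. The cost is $90$, against the optimum of $72$.
\end{xmpl}

\section{Many Parities from Few}\label{sec:lift}

This section proves the main step. Fix $0<\delta\le1/100$ and $1\le e_0\le r<n$, and set
\begin{equation}\label{eq:mw}
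C=\frac nr,\qquad x=\frac r{e_0},\qquad L=\ln\frac C\delta,\qquad m=\Big\lceil\delta^{-3}\ln\frac{xL}{\delta}\Big\rceil,\qquad w=\lceil(1+4\delta)Cm\rceil .
\end{equation}
A code of length $w$ with $m$ parities has almost the same rate as the one we want, and $m$ is only logarithmic in $x$.

\begin{thm}\label{thm:lift}
Suppose that a $(\gamma,1)$-good $(w,m,p_0)$-pattern exists, where $\gamma\ge1$. For every integer $D\ge\delta^{-9}xL^2$ there is a $(\gamma(1+11\delta),e_0)$-good $(n,r,Dp_0)$-pattern. If also $D\ge\delta^{-3}r\ln n$, there is one that is $(\gamma(1+11\delta),e_0)$-balanced.
\end{thm}

We call the given pattern the \emph{inner pattern}. We describe the construction and three properties required of it. We then derive the rebuilding bound and the MDS property, and finally show that a random choice has these properties.

\subsection{Code Construction}

Put $p=Dp_0$ and $N=nD$, and define
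$$\Lambda=L+\ln x,\quad a=\lceil\delta^{-2}\Lambda\rceil,\quad v=\Big\lceil\frac{4aC}{\delta}\Big\rceil,\quad \sigma=\Big\lfloor\frac{\delta D}{x}\Big\rfloor,\quad \beta=\frac{\delta^2}{8x},\quad \varphi=\frac{\delta^3}{2a}.$$
Since $L>4$, we have $\Lambda\le Lx^{1/L}\le L\sqrt x$, and so $D\ge\delta^{-9}\Lambda^2$. Also $\ln(xL/\delta)\le2\Lambda$. The following estimates are then immediate from $\delta\le1/100$:
\begin{gather}
m\le3\delta^{-3}\Lambda,\qquad a\le2\delta^{-2}\Lambda,\qquad w\le(1+5\delta)Cm,\qquad v\le5aC/\delta,\label{eq:est1}\\
\varphi D\ge\delta^{-4}\Lambda/4\ge m,\qquad \sigma\ge\delta D/(2x),\qquad \max\{w,v\}\le\delta^2N.\label{eq:est2}
\end{gather}
For $s\in\{w,v\}$ let $B_s=\lceil N/s\rceil$ and $\mu_s=rD/B_s$. By \eqref{eq:est2},
\begin{equation}\label{eq:pad}
N\le sB_s\le(1+\delta^2)N .
\end{equation}
Thus $\mu_s$ lies between $s/((1+\delta^2)C)$ and $s/C$, which gives
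\begin{equation}\label{eq:mu}
(1+3\delta)m\le\mu_w\le(1+5\delta)m,\qquad \mu_v\ge3a/\delta .
\end{equation}

Take $N$ \emph{cells}, each consisting of $p_0$ elements. An \emph{$s$-arrangement} adds $sB_s-N$ dummy cells and then divides all the cells into $B_s$ ordered \emph{blocks} of size $s$. Dummy cells contain no elements.

\begin{cnstr}\label{cn:lift}
Assign $D$ cells to each node, and declare the elements of $\sigma$ of them to be \emph{reserve elements}. Choose one $w$-arrangement, whose blocks are the \emph{main blocks}. Choose also $a$ different $v$-arrangements, whose blocks are the \emph{auxiliary blocks}. Define the checks as follows.
\begin{enumerate}
\item On each main block place a copy of the inner pattern, with the $j$th cell in the role of node $j$. Omit the edges to dummy cells. This gives $mp_0$ \emph{local checks} per block.
\item For each auxiliary block create $p_0$ \emph{auxiliary checks}, each joined to all elements of the block.
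\item Join every local and auxiliary check, in addition, to all reserve elements of all nodes.
\item Add \emph{global checks}, joined to all elements, until there are $rp$ checks in total.
\end{enumerate}
\end{cnstr}

Here the $a$ arrangements are chosen separately, and blocks from different arrangements are counted as distinct. Lemma \ref{lem:mds} will show that the first two steps create at most $rp$ checks. A block may contain several cells of the same node.

A cell of a node in $E$ is called an \emph{$E$-cell}. For $|E|=r$, the average block of size $s$ contains $\mu_s$ such cells, and we call a block \emph{light} if it contains fewer than $(1-\delta/2)\mu_s$. For any $E$, we call a main block \emph{heavy} if it contains more than $m$ $E$-cells. We need the following properties.
\begin{itemize}
\item[(P1)] For every $E$ of size $r$, in each of the $a+1$ arrangements the fraction of light blocks is less than $\beta$.
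\item[(P2)] For every $E$ of size $e$ with $e_0\le e\le(1-7\delta)r$, the heavy blocks contain fewer than $2\varphi eD$ $E$-cells in total.
\item[(P3)] Every set of $y\le2\varphi rD$ cells meets at least $y$ auxiliary blocks.
\end{itemize}

\subsection{Rebuilding Multiple Erasures}

\begin{lem}\label{lem:rebuild}
Assume (P3). Let $|E|=e$ with $e_0\le e\le(1-7\delta)r$, and suppose that the bound in (P2) holds for $E$. Then there is an $E$-matching that uses only edges from steps 1 and 2, and whose checks are adjacent, through edges from these two steps, to at most
$$\gamma(1+8\delta)\,e(n-e)p/r$$
surviving elements. The matching can be chosen as a function of the arrangements and the set of $E$-cells.
\end{lem}

\begin{IEEEproof}
Note that $n-e\ge7\delta n$. Let $e_b$ be the number of $E$-cells in main block $b$, so that $\sum_be_b=eD$.

{\bf Blocks that are not heavy:} If $1\le e_b\le m$, use the matching of the inner pattern for the $e_b$ erased positions. Its cost is at most $\gamma e_b(w-e_b)p_0/m$. Summing over all blocks, including the heavy ones, can only increase the total. By the Cauchy--Schwarz inequality and \eqref{eq:pad},
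$$\sum_be_b(w-e_b)\le weD\Big(1-\frac{eD}{wB_w}\Big)\le weD\Big(1-\frac en+\delta^2\Big)\le(1+\delta)\,weD\,\frac{n-e}{n}.$$
Since $w/m\le(1+5\delta)n/r$, these matchings cost at most
$$\gamma(1+\delta)(1+5\delta)\,\frac{e(n-e)p}{r}\le\gamma(1+7\delta)\,\frac{e(n-e)p}{r}.$$

{\bf Heavy blocks:} Let $Y$ be the set of $E$-cells in heavy blocks. Then $|Y|<2\varphi eD$. By (P3) and Hall's theorem \cite{Hall}, we can assign to the cells of $Y$ distinct auxiliary blocks that contain them. Match the $p_0$ elements of each such cell to the $p_0$ checks of its auxiliary block. By \eqref{eq:est1}, this costs at most
$$|Y|vp_0\le\frac{\delta^3eD}{a}\cdot\frac{5aC}{\delta}\,p_0=5\delta^2\,\frac{enp}{r}\le\delta\,\frac{e(n-e)p}{r}.$$

Together these matchings cover every erased element once and use distinct checks. None of the choices depends on how the surviving cells are assigned to nodes, or on which elements are in the reserve.
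\end{IEEEproof}

The edges of step 3 add at most
\begin{equation}\label{eq:reserve}
\sigma p_0\le\delta p/x\le\delta\,ep/r
\end{equation}
elements per surviving node to the cost. This is the reason why the reserve must be small.

\subsection{MDS Property}

The next lemma shows that the reserve is nevertheless large enough.

\begin{lem}\label{lem:mds}
Assume (P1). Then there are at most $rp$ local and auxiliary checks, and every set $E$ of $r$ nodes has an $E$-matching.
\end{lem}

\begin{IEEEproof}
We put nonnegative weights on the edges between these checks and the erased elements. Each check will send total weight $1$, and each element will receive at most $1$.

{\bf Main blocks that are not light:} By \eqref{eq:mu}, such a block contains
$$e_b\ge(1-\delta/2)(1+3\delta)m\ge(1+2\delta)m$$
$E$-cells. For every $m$ of them, the inner pattern has a perfect matching between their elements and the local checks of the block. Average these matchings over all choices of the $m$ cells. Each check sends weight $1$, and each erased element of the block receives $m/e_b\le1-\delta$.

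{\bf Auxiliary blocks that are not light:} Such a block contains at least $(1-\delta/2)\mu_v\ge2a/\delta$ $E$-cells. Let each of its $p_0$ checks spread its weight evenly over the erased elements of the block. Each of these elements receives at most $\delta/(2a)$. An element lies in $a$ auxiliary blocks, so it receives at most $\delta/2$ in this way.

{\bf Light blocks:} We have $m\le\mu_w$ and $a\le\mu_v$. By (P1), the number of checks that belong to light blocks is at most
$$(m\beta B_w+a\beta B_v)\,p_0\le2\beta rDp_0=\frac{\delta^2rDp_0}{4x}.$$
Let each of them spread its weight evenly over the $r\sigma p_0$ erased reserve elements, to which it is joined in step 3. Since $\sigma\ge\delta D/(2x)$, each of these elements receives at most $\delta/2$.

In total an element receives at most $(1-\delta)+\delta/2+\delta/2=1$. Hence every set of $j$ local and auxiliary checks has at least $j$ erased neighbors. By Hall's theorem all these checks can be matched to erased elements, and in particular there are at most $rp$ of them. The unmatched erased elements are as many as the global checks, and every global check is adjacent to all of them. This completes the matching.
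\end{IEEEproof}

\subsection{Choosing the Blocks}

We choose the $a+1$ arrangements and the assignment of cells to nodes independently and uniformly at random.

Let $X$ be the sum of a random sample, taken without replacement, from a list of numbers in $[0,1]$. By Hoeffding's comparison theorem \cite[Theorem 4]{Hoeffding}, its moment generating function is at most that of the corresponding sample with replacement. The Chernoff bounds therefore apply: for $0<\eta<1$,
\begin{align}
\Pr[X\le(1-\eta)\,\mathbb EX]&\le\exp(-\eta^2\,\mathbb EX/2),\label{eq:low}\\
\Pr[X\ge M]&\le\exp(-\eta^2M/2)\qquad\text{if }\mathbb EX\le(1-\eta)M.\label{eq:up}
\end{align}
If $|E|=e$, the number of $E$-cells in $t$ given blocks of a random $s$-arrangement is such a sum, with mean $teD/B_s$.

\begin{lem}\label{lem:random}
Each of (P1), (P2) and (P3) fails with probability less than $1/5$.
\end{lem}

\begin{IEEEproof}
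{\bf (P1):} Fix $E$ of size $r$ and one arrangement, with block size $s$. Let $t=\lceil\beta B_s\rceil$. By \eqref{eq:low}, $t$ given blocks are all light with probability at most $\exp(-\delta^2t\mu_s/8)$. There are at most $(3/\beta)^t$ choices of these blocks. By \eqref{eq:mu} and the definitions of $m$ and $a$,
$$\ln(3/\beta)\le3\ln(x/\delta)\le\delta^2\mu_s/16 .$$
Put $z=\delta^{-2}rL$. Since $t\mu_s\ge\beta rD$, the probability that at least $t$ blocks are light is at most
$$\exp(-\delta^2t\mu_s/16)\le\exp\Big(-\frac{\delta^4rD}{128x}\Big)\le\exp(-2z).$$
There are at most $(3C)^r\le\exp(z)$ sets $E$. The number of arrangements is $a+1\le3\delta^{-2}\Lambda\le3z$, because $\Lambda\le xL\le rL$. So (P1) fails with probability at most $3z\exp(-z)<1/5$.

{\bf (P2):} Fix $E$ of size $e$ in the stated range, and let $t=\lceil\varphi eD/m\rceil$. By \eqref{eq:est2} we have $mt\le2\varphi eD$. By \eqref{eq:mu} we have $rD/(2m)\le B_w\le rD/m$. Hence $t\le B_w$ and $B_w/t\le x/\varphi$.

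Suppose that the heavy blocks contain at least $2\varphi eD$ $E$-cells. Then some $t$ main blocks contain at least $mt$ $E$-cells. Indeed, take $t$ heavy blocks if there are that many, and otherwise take all heavy blocks together with arbitrary further blocks.

For $t$ given blocks, the expected number of $E$-cells is
$$t\mu_we/r\le(1+5\delta)(1-7\delta)mt\le(1-2\delta)mt.$$
By \eqref{eq:up}, this number reaches $mt$ with probability at most $\exp(-2\delta^2mt)$. There are at most $(3x/\varphi)^t$ choices of the blocks, and
$$\ln(3x/\varphi)\le\ln(12\delta^{-5}x\Lambda)\le6\ln(xL/\delta)\le\delta^2m .$$
Using \eqref{eq:est2}, the failure probability for $E$ is at most
$$\exp(-\delta^2mt)\le\exp(-\delta^2\varphi eD)\le\exp(-2e\Lambda).$$
There are at most $(3n/e)^e\le(3Cx)^e\le\exp(e\Lambda)$ sets of size $e$. So (P2) fails with probability at most $\sum_{e\ge1}\exp(-e\Lambda)<1/5$.

{\bf (P3):} Fix a set of $y$ cells with $2\le y\le2\varphi rD$; the case $y=1$ is trivial. Put $j=\lfloor y/2\rfloor$ and $u=yv/N$. By \eqref{eq:est1} we have $u\le5\delta^2$, and $y/B_v\le u$. In one $v$-arrangement, the probability that the set meets at most $j$ blocks is at most
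$$\binom{B_v}{j}\Big(\frac j{B_v}\Big)^y\le3^j\Big(\frac j{B_v}\Big)^{y-j}\le(2u)^{y/2}.$$
If the set meets fewer than $y$ auxiliary blocks in total, then this event occurs in at least $a-1$ of the $a$ arrangements. There are at most $(3N/y)^y=(3v/u)^y$ sets of size $y$. The probability that one of them violates (P3) is therefore at most
$$a\,\Big(\frac{3v}{u}\,(2u)^{(a-1)/2}\Big)^y=a\,\Big(6v\,(2u)^{(a-3)/2}\Big)^y.$$
Now $2u\le10^{-3}<\exp(-6)$, $a>10^4$, and $v\le5a\exp(L)\le5a\exp(a)$. So the expression in the last parentheses is at most $30a\exp(-a)$. The sum over $y$ is at most $60a^2\exp(-a)<1/5$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:lift}]
By Lemma \ref{lem:random}, the three properties hold together with probability greater than $2/5$. Suppose that they hold. By Lemma \ref{lem:mds}, Construction \ref{cn:lift} is an $(n,r,p)$-pattern. Let $|E|=e$ with $e_0\le e\le r$.

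If $e>(1-7\delta)r$, extend $E$ to a set of $r$ nodes and restrict the matching of Lemma \ref{lem:mds} to $E$. Each surviving node contributes at most $p\le(1+8\delta)ep/r$ to the cost. If $e\le(1-7\delta)r$, then Lemma \ref{lem:rebuild} and \eqref{eq:reserve} give a matching of cost at most $\gamma(1+9\delta)e(n-e)p/r$. This proves the first assertion.

Now assume also $D\ge\delta^{-3}r\ln n$. Only sets $E$ with $e_0\le e\le(1-7\delta)r$ need further attention. Fix such a set and a node $i\notin E$. Condition on the arrangements and on the set of $E$-cells, and suppose that they satisfy the hypotheses of Lemma \ref{lem:rebuild}. The matching of that lemma is then determined.

Define the \emph{load} of a surviving cell as the fraction of its elements adjacent to a matched check through edges from steps 1 and 2. The $(n-e)D$ loads lie in $[0,1]$, and their average is at most $\gamma(1+8\delta)e/r$. Under our conditioning, the cells of node $i$ form a uniformly random $D$-subset of the surviving cells. Apply \eqref{eq:up} with $\eta=\delta$ and $M=\gamma(1+10\delta)eD/r$. The loads of node $i$ add up to $M$ or more with probability at most
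$$\exp\Big(-\frac{\delta^2eD}{2r}\Big)\le n^{-50e}.$$
There are at most $n^{e+1}$ pairs $(E,i)$ with $|E|=e$, and $\sum_{e\ge1}n^{e+1-50e}<1/5$. So with positive probability the three properties hold and no pair exceeds this bound. Adding \eqref{eq:reserve}, each surviving node then contributes at most $\gamma(1+11\delta)ep/r$ to the cost.
\end{IEEEproof}

\section{Codes with Almost the Minimum Number of Rows}\label{sec:iterate}

\subsection{Iterating the Construction}

\begin{IEEEproof}[Proof of Theorems \ref{thm:main} and \ref{thm:balanced}]
Let $\delta=\varepsilon/100$. In this proof, implied constants depend only on $\varepsilon$.

Put $(n_0,r_0)=(n,r)$ and $x_0=r/e_0$. For $i=0,1,2$, let $(n_{i+1},r_{i+1})$ be the pair $(w,m)$ that \eqref{eq:mw} gives for $C=n_i/r_i$ and $x=x_i$, and put $x_{i+1}=r_{i+1}$. Let
$$L_i=\ln\frac{n_i}{\delta r_i},\qquad D_i=\lceil\delta^{-9}x_iL_i^2\rceil .$$
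By Lemma \ref{lem:base} with $t=\lceil r_3/\delta\rceil$, there is a $(1+\delta,1)$-good $(n_3,r_3,p_3)$-pattern with $p_3=r_3^{\lceil r_3/\delta\rceil}$. Apply Theorem \ref{thm:lift} three times. The first two applications use the threshold $1$ and give patterns for $(n_2,r_2)$ and $(n_1,r_1)$. The last uses the threshold $e_0$. The result is a $(\gamma,e_0)$-good $(n,r,p)$-pattern with
$$p=D_0D_1D_2\,p_3,\qquad \gamma=(1+\delta)(1+11\delta)^3\le\exp(34\delta)\le1+\varepsilon .$$

It remains to estimate $p$. Let $\lambda=\ln\ln(16n/r)$ and $g=\ln\ln(16x_0)$; both exceed $1$. By \eqref{eq:est1}, $n_i/r_i\le(1+5\delta)^3n/r\le2n/r$ for all $i$. Hence $\ln L_i=O(\lambda)$, and
$$\ln D_i\le\ln x_i+O(\lambda),\qquad r_{i+1}=O(\ln x_i+\lambda).$$
Successively, this gives
$$r_1=O(\exp(g)+\lambda),\qquad r_2=O(g+\lambda),\qquad r_3=O(\ln g+\lambda).$$
Therefore $\ln r_1\le g+O(\lambda)$, $\ln r_2=O(\ln g+\lambda)$, and $\ln p_3=O(r_3^2)=O(\ln^2g+\lambda^2)$. Adding up,
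$$\ln p\le\ln x_0+g+O(\ln^2g+\lambda^2)\le\ln x_0+2g+O(\lambda^2).$$
This is the bound in Theorem \ref{thm:main}, and Lemma \ref{lem:code} supplies the code.

For Theorem \ref{thm:balanced}, take $e_0=1$ and replace $D_0$ by $\max\{D_0,\lceil\delta^{-3}r\ln n\rceil\}$. This multiplies the bound on $p$ by $O(\ln n)$. The last application of Theorem \ref{thm:lift} now yields a balanced pattern, and Lemma \ref{lem:code} applies again.
\end{IEEEproof}

{\bf Remark:} The first inequality in the last display shows that, at a fixed rate, the exponent $2$ of the logarithm in Theorem \ref{thm:main} can be replaced by $1+o(1)$ as $r/e_0\to\infty$.

\subsection{Fixed Rate and Small Fields}

Let $p^*(n,k,e_0,\varepsilon)$ be the least number of rows of an $(n,k)$ MDS array code, linear or not and over any finite field, that rebuilds every set of $e$ nodes, $e_0\le e\le r$, with ratio at most $(1+\varepsilon)e/r$. Proposition \ref{prop:lower} and Theorem \ref{thm:main} give the following.

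\begin{cor}\label{cor:tight}
Fix $0<\varepsilon\le1$ and $0<R_1\le R_2<1$. There are constants $c_1,c_2>0$ such that, whenever $R_1\le k/n\le R_2$ and $1\le e_0\le r$,
$$c_1\,\frac r{e_0}\ \le\ p^*(n,k,e_0,\varepsilon)\ \le\ c_2\,\frac r{e_0}\,\ln^2\frac{2r}{e_0}.$$
In particular, for each fixed $\theta>0$, the number $p^*$ is bounded independently of $n$ when $e_0\ge\theta r$.
\end{cor}

\begin{cor}\label{cor:binary}
Theorems \ref{thm:main} and \ref{thm:balanced} hold over $\mathbb F_2$ if the bounds on $p$ are multiplied by $b=\lceil r\log_2(3n/r)\rceil$. Thus at any fixed rate there are binary MDS array codes with $O(r^2\log^2r)$ rows and rebuilding ratio at most $(1+\varepsilon)e/r$ for all $e\le r$, where $r\ge2$.
\end{cor}

\begin{IEEEproof}
Apply the theorems over $\mathbb F_{2^b}$, and write each element as $b$ bits in a fixed basis. The code remains linear and MDS, and the fraction read from each node is unchanged.
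\end{IEEEproof}

\section{Summary}\label{sec:summary}

We showed that the large number of rows in MDS codes with optimal rebuilding is, in its dependence on $r$, a cost of exact optimality. At any fixed rate, a loss of a factor $1+\varepsilon$ in the rebuilding ratio brings the number of rows down to nearly $r$, for all numbers of erasures at once. If only $e_0$ or more erasures matter, it comes down to nearly $r/e_0$. Both values are optimal up to a squared logarithm.

The results are asymptotic existence statements, and they leave several questions open. First, we do not know whether the logarithmic factor in Corollary \ref{cor:tight} is necessary.

Second, our constants are exponential in a power of $1/\varepsilon$, so the codes do not improve on known ones at the small values of $r$ used in practice. We have not determined the correct dependence on $\varepsilon$, nor the exact number of rows needed for optimal bandwidth when $\varepsilon=0$, for which a conjecture is stated in \cite{AG}.

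Third, the blocks are random and the field is exponentially large in $r$. An explicit version over a field of polynomial size would be valuable.

Finally, our rebuilding assumes that all surviving nodes are available, and the codes do not have the optimal update property of zigzag codes. It would be interesting to keep a nearly linear number of rows while allowing an arbitrary set of helper nodes, as in \cite{RRT}.

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, ``Combinatorial Nullstellensatz,'' \emph{Combin. Probab. Comput.}, vol. 8, 1999.

\bibitem{AEL} N. Alon, J. Edmonds, and M. Luby, ``Linear time erasure codes with nearly optimal recovery,'' in \emph{Proc. IEEE FOCS}, 1995.

\bibitem{AG} O. Alrabiah and V. Guruswami, ``An exponential lower bound on the sub-packetization of minimum storage regenerating codes,'' arXiv:1901.05112.

\bibitem{Cadambe} V. R. Cadambe, S. A. Jafar, H. Maleki, K. Ramchandran, and C. Suh, ``Asymptotic interference alignment for optimal repair of MDS codes in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.

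\bibitem{Dimakis} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.

\bibitem{Hall} P. Hall, ``On representatives of subsets,'' \emph{J. London Math. Soc.}, vol. 10, 1935.

\bibitem{Hoeffding} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol. 58, 1963.

\bibitem{Kamath} G. M. Kamath, N. Prakash, V. Lalitha, and P. V. Kumar, ``Codes with local regeneration and erasure correction,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.

\bibitem{LWHY} G. Li, N. Wang, S. Hu, and M. Ye, ``MSR codes with linear field size and smallest sub-packetization for any number of helper nodes,'' arXiv:2303.10467.

\bibitem{Survey} V. Ramkumar, S. B. Balaji, B. Sasidharan, M. Vajha, M. N. Krishnan, and P. V. Kumar, ``Codes for distributed storage,'' \emph{Found. Trends Commun. Inf. Theory}, vol. 19, 2022.

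\bibitem{RRT} V. Ramkumar, N. Raviv, and I. Tamo, ``$\varepsilon$-MSR codes for any set of helper nodes,'' arXiv:2408.16584.

\bibitem{RKSV} A. S. Rawat, O. O. Koyluoglu, N. Silberstein, and S. Vishwanath, ``Optimal locally repairable and secure codes for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.

\bibitem{RTGE} A. S. Rawat, I. Tamo, V. Guruswami, and K. Efremenko, ``MDS code constructions with small sub-packetization and near-optimal repair bandwidth,'' arXiv:1709.08216.

\bibitem{SAK} B. Sasidharan, G. K. Agarwal, and P. V. Kumar, ``A high-rate MSR code with polynomial sub-packetization level,'' in \emph{Proc. IEEE ISIT}, 2015.

\bibitem{SS} M. Sipser and D. A. Spielman, ``Expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, 1996.

\bibitem{Zigzag} I. Tamo, Z. Wang, and J. Bruck, ``Zigzag codes: MDS array codes with optimal rebuilding,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.

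\bibitem{Access} I. Tamo, Z. Wang, and J. Bruck, ``Access versus bandwidth in codes for storage,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.

\bibitem{Layered} C. Tian, B. Sasidharan, V. Aggarwal, V. A. Vaishampayan, and P. V. Kumar, ``Layered exact-repair regenerating codes via embedded error correction and block designs,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.

\bibitem{WTB} Z. Wang, I. Tamo, and J. Bruck, ``Optimal rebuilding of multiple erasures in MDS codes,'' arXiv:1603.01213.

\bibitem{YeBarg} M. Ye and A. Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.

\bibitem{YeBargAccess} M. Ye and A. Barg, ``Explicit constructions of optimal-access MDS codes with nearly optimal sub-packetization,'' arXiv:1605.08630.

\bibitem{Zhang} Y. Zhang, ``New centralized MSR codes with small sub-packetization,'' arXiv:2401.16866.

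\bibitem{ZLH} Z. Zhang, G. Li, and S. Hu, ``From linear exact repair to mixed-alphabet codes: The bandwidth-subpacketization tradeoff of MDS array codes,'' arXiv:2610.29144.

\end{thebibliography}

\end{document}
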